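\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\fb}{\overline{f}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title[On Sheffer sequences with real zeros]{On convex potentials and Sheffer sequences with only real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

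\begin{abstract}
We study which Sheffer sequences, with generating function $g(z)e^{xf(z)}$, consist of polynomials with only real zeros. Such a sequence determines a compactly supported probability measure $\mu$, which depends on $f$ alone. We show that if the logarithmic potential of $\mu$ is convex between the endpoints of the support, then the polynomials generated by $e^{xf(z)}$ have only real zeros in every degree, and that these zeros are separated by quantiles of $\mu$. Convexity is necessary and sufficient for the zeros to be real in every degree for all $g$ near $f'$. When $\mu$ is nowhere analytic, it is necessary and sufficient already for the single sequence with $g=1$. In the convex case we also find all $g$ for which the zeros are asymptotically real, and we count the exceptional zeros under a mild boundary condition.
\end{abstract}
\maketitle
\setcounter{tocdepth}{3}
\tableofcontents

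\section{Introduction}

Sheffer sequences are the central objects of the umbral calculus developed by G.-C. Rota and his school (\cite{RKO,Roman}). Given formal power series $g$ and $f$ with $g(0)\ne0$, $f(0)=0$ and $f'(0)\ne0$, the \emph{Sheffer sequence} $(s_n(x))_{n\ge0}$ for the pair $(g,f)$ is generated by
\begin{equation}\label{eq:sheffer}
g(z)e^{xf(z)}=\sum_{n=0}^{\infty}s_n(x)\frac{z^n}{n!}.
\end{equation}
Its coefficients form the exponential Riordan matrix $[g,f]$. The choice $f(z)=z$ gives the Appell sequences. The choice $g=1$ gives the sequences $(p_n(x))_{n\ge0}$ of \emph{binomial type}, which count labeled structures by their number of components.

Many familiar Sheffer sequences have all their zeros on a line, and one would like to read this property off the pair $(g,f)$. An affine change of $x$ preserves the form of \eqref{eq:sheffer}, so the line may be taken to be the real axis. For Appell sequences the answer is the theorem of P\'olya and Schur \cite{PS}: $g$ must belong to the Laguerre--P\'olya class. For other $f$, the results known to us are sufficient conditions. The orthogonal Sheffer sequences were listed by Meixner \cite{Meixner}. If $w/\fb(w)$ is in the Laguerre--P\'olya class, where $\fb$ is the compositional inverse of $f$, then $p_n$ has real zeros by the Hermite--Poulain theorem. The same conclusion follows from the work of Br\"and\'en and Saud Maia Leite \cite{BL} when $f$ generates a P\'olya frequency sequence. Cheon, Forg\'acs, Kim and Tran \cite{CFKT} treated $Q(z)^xQ(-z)^{1-x}$, for a quadratic $Q$ with distinct positive zeros, and showed by the saddle point method that for large $n$ all zeros but two lie on the line $\Re x=1/2$. The sequels \cite{CFT1,CFT2} allow more general $g$, while $f$ remains the logarithm of a rational function of degree at most two.

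In the present paper $f$ is arbitrary. If $s_n$ has only real zeros for all large $n$, we show that there is a compactly supported probability measure $\mu$ on $\RR$, the \emph{law} of $f$, with
\begin{equation}\label{eq:law}
f(z)=\int\frac{zf'(z)}{1-szf'(z)}\,d\mu(s).
\end{equation}
We call $\mu$ \emph{convex} if its potential $\int\log|y-s|\,d\mu(s)$ is convex between the endpoints of the support. The equilibrium measures of convex external fields are of this kind. Our main result (Theorem \ref{thm:main}) says that convexity implies that every $p_n$ has only real zeros, with no smoothness assumed of $\mu$. It also gives two converses. Convexity is necessary if the zeros are to stay real under small perturbations of $g$. It is necessary for the single sequence $(p_n)$ as well, unless $\mu$ has a real-analytic density on some interval. For convex $\mu$, Theorem \ref{thm:g} describes the effect of a general factor $g$. One consequence is that, in contrast with the Appell case, there are sequences of binomial type whose zeros remain real in every degree under \emph{all} small real analytic perturbations of $f$. Two questions are not settled here. We do not classify the non-convex laws with an analytic piece, some of which do give real zeros (Remark \ref{rem:touchard}). Also, the particular $g$ of \cite{CFKT} violates the boundary condition in our count of exceptional zeros, so that count is not reproved.

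The idea of comparing the phase function along the curve of its saddle points comes from \cite{CFKT}, where it helps to select a path of steepest descent. We integrate along that curve itself, and replace the asymptotic analysis by an exact identity which has a sign in every degree. The link between operators $\phi(d/dx)$ and the $R$-transform belongs to finite free probability (see \cite{AP}). Campbell and Jalowy \cite{CJ} combined this link with the saddle point method to find limiting zero distributions for functions $\phi$ in, or close to, the Laguerre--P\'olya class.

\subsection{Organization}
Part I attaches the measure $\mu$ to a Sheffer sequence (Proposition \ref{prop:law}) and characterizes asymptotically real zeros through a Lagrange inversion (Proposition \ref{prop:criterion}). It then describes the convex laws geometrically (Proposition \ref{prop:convex}) and gives examples. Part II opens with the main theorems and their corollaries. In Section \ref{sec:deform} we move the path of integration onto the support of $\mu$, and in Section \ref{sec:estimate} we show that the resulting integral has a positive real part (Lemmas \ref{lem:positive}--\ref{lem:large}). Section \ref{sec:zeros} turns this into a count of sign changes. In Section \ref{sec:converse} we study the analytic continuation of the Lagrange inverse, which gives the converse statements and completes the proofs.

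\section{Part I - Structural results concerning Sheffer sequences}

Throughout, $g$ and $f$ have real coefficients. Rescaling $z$ does not move the zeros of $s_n$, so we assume $f'(0)=1$. We write $N=n+1$, $D=d/dx$ and $\DD=\{|u|<1\}$.

\subsection{The law of a Sheffer sequence}
Set
\[
\phi(w)=\frac{w}{\fb(w)},\qquad \cR=-\frac{\phi'}{\phi},\qquad X(w)=\frac{\fb'(w)}{\fb(w)}=\frac1w+\cR(w),\qquad A=\frac{g}{f'}\circ\fb .
\]
Extracting the coefficient of $z^n$ in \eqref{eq:sheffer} and substituting $z=\fb(w)$ gives
\begin{equation}\label{eq:residue}
\frac{s_n(x)}{n!}=\Res_{w=0}\,A(w)e^{xw}\fb(w)^{-N},\qquad\text{that is,}\qquad s_n(x)=A(D)\phi(D)^Nx^n .
\end{equation}
We denote by $P_n(x)=\phi(D)^Nx^n$ the Sheffer sequence for $(f',f)$. Differentiating $e^{xf(z)}$ in $z$ shows that $p_{n+1}(x)=xP_n(x)$, which is Steffensen's formula.

Suppose that $f$ converges near the origin. Let $G(\xi)=1/\xi+\cdots$ be the inverse of $X$ near $\xi=\infty$, and let $\cU(\xi)=\log\xi+O(1/\xi)$ be a primitive of $G$. Since $d\log\fb(G(\xi))=\xi\,dG(\xi)$, we have for every $y$
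\begin{equation}\label{eq:S}
\fb(G(\xi))\,e^{-yG(\xi)}=e^{-1-S(\xi)},\qquad\text{where}\quad S(\xi)=\cU(\xi)+(y-\xi)G(\xi).
\end{equation}

\begin{defn}
A compactly supported probability measure $\mu$ on $\RR$ is the \emph{law} of $f$ if $f$ converges and $G(\xi)=\int(\xi-s)^{-1}d\mu(s)$ near $\infty$. We then write
\[
U(y)=\int\log|y-s|\,d\mu(s),
\]
and we let $[a,b]$ be the convex hull of the support of $\mu$. The law is \emph{convex} if $a<b$ and $U$ is finite and convex on $(a,b)$. It is \emph{nowhere analytic} if $a<b$ and there is no open subinterval of $(a,b)$ on which $\mu$ has a real-analytic density (the zero density included).
\end{defn}

The condition on $G$ is a restatement of \eqref{eq:law}, and says that $\cR$ is the $R$-transform of $\mu$. Every compactly supported probability measure on $\RR$ is the law of exactly one $f$. If $\mu=\delta_c$, then $s_n(x+Nc)=A(D)x^n$, and the theorem of P\'olya and Schur applies. We therefore concentrate on the case $a<b$.

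Let $\nu_n$ be the probability measure which gives mass $1/n$ to $x/N$ for each zero $x$ of $s_n$, and let $V_n(y)=\int\log|y-s|\,d\nu_n(s)$. Then
\begin{equation}\label{eq:Vn}
\frac{|s_n(Ny)|}{n!}=|g(0)|\frac{N^n}{n!}\,e^{nV_n(y)},\qquad\text{and}\qquad \Big(\frac{N^n}{n!}\Big)^{1/N}\to e .
\end{equation}
We say that $(s_n)$ is \emph{asymptotically real} if $f$ and $g$ converge and $\int|\Im s|\,d\nu_n(s)\to0$.

\begin{lem}\label{lem:saddle}
If $f$ and $g$ converge, then there is a $C$ such that, uniformly for complex $|y|\ge C$,
\[
\frac{s_n(Ny)}{n!}=(1+o(1))\,A(G(y))\,e^{N+N\cU(y)}\sqrt{\frac{-G'(y)}{2\pi N}}\qquad(n\to\infty).
\]
In particular, the measures $\nu_n$ are supported in a fixed disk.
\end{lem}

\begin{proof}
The substitution $w=v/y$ in \eqref{eq:residue} gives
\[
\frac{s_n(Ny)}{n!}=\frac{y^n}{2\pi i}\oint A(v/y)\exp\big(N[\,v-\log v+\log\phi(v/y)\,]\big)\,dv .
\]
For large $y$ the bracket has a simple saddle point at $v_y=yG(y)$, which is close to $1$. On the circle $v=v_ye^{i\theta}$, the real part of the bracket is $C^2$-close to $\cos\theta$ and is stationary at $\theta=0$. It therefore has a unique, uniformly nondegenerate maximum there. Laplace's method and \eqref{eq:S} give the formula.
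\end{proof}

\begin{prop}\label{prop:law}
If $s_n$ has only real zeros for all large $n$, then $(s_n)$ is asymptotically real. If $(s_n)$ is asymptotically real, then $f$ has a law $\mu$, and $\nu_n\to\mu$ weakly.
\end{prop}

\begin{proof}
For the first claim we need only prove that $f$ and $g$ converge. Write $A\phi^N=g(0)\exp(\ell_1w+\ell_2w^2+\cdots)$, so that $\ell_1,\ell_2=O(n)$. By \eqref{eq:residue}, the zeros $x_j$ of $s_n$ satisfy
\[
\sum_j x_j^2=n\ell_1^2-2n(n-1)\ell_2=O(n^3).
\]
If they are real, the inequality of arithmetic and geometric means gives $|s_n(0)|+|s_n(1)|\le(Cn)^n$. Hence $g$ and $ge^f$ converge, and so does $f$.

For the second claim, Lemma \ref{lem:saddle} and \eqref{eq:Vn} show that $V_n\to\Re\cU$ near $\infty$. Thus every weak limit of the $\nu_n$ has Cauchy transform $G$ near $\infty$. Such a limit is supported on $\RR$, and so it is determined by this transform.
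\end{proof}

Suppose now that $f$ has a law with $a<b$. We put
\[
\xi(u)=\frac{a+b}{2}+\frac{b-a}{4}\Big(u+\frac1u\Big),\qquad k(u)=G(\xi(u)),\qquad \alpha(u)=A(k(u)).
\]
The function $k$ is holomorphic in $\DD$. We call $\alpha(u)=\sum_j\alpha_ju^j$ the \emph{amplitude} of the pair $(g,f)$, and write
\[
\|\alpha\|^2=\sum_{j\ge1}j^2\alpha_j^2 .
\]
For fixed $f$, each real series $\alpha$ with $\alpha(0)\neq0$ is the amplitude of exactly one $g$, and $\alpha=1$ corresponds to $g=f'$. If $\|\alpha\|<\infty$, then $\alpha$ is continuous on $\overline\DD$ and absolutely continuous on the unit circle.

If we replace $\mu$ by its image under $\xi\mapsto(\xi-c_0)/c_1$, with $c_1>0$, and keep $\alpha$, then by \eqref{eq:residue} the polynomial $s_n(Ny)$ becomes $c_1^{-n}s_n(N(c_0+c_1y))$. \emph{In the proofs we may therefore assume that $[a,b]=[-1,1]$.}

For real $y$, let $w_y(t)=t+\cdots$ be the local inverse of $t=\fb(w)e^{-yw}$, and put
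\[
F_y(t)=A(w_y(t))\,t\,w_y'(t),\qquad R(y)=e^{-1-U(y)}\in(0,\infty].
\]

\begin{prop}\label{prop:criterion}
Let $f$ have a law with $[a,b]=[-1,1]$, and let $g$ converge. Then $(s_n)$ is asymptotically real if and only if $F_y$ is holomorphic in $|t|<R(y)$ for every $y\in(-1,1)$. In this case $w_y$ is holomorphic in the same disk for every such $y$, and for almost every $y$ it is holomorphic in no larger disk.
\end{prop}

\begin{proof}
Changing the variable from $w$ to $t$ in \eqref{eq:residue} gives, for each constant $c$,
\begin{equation}\label{eq:lagrange}
\sum_{n\ge0}\frac{s_n(Ny+c)}{n!}\,t^N=F_y(t)\,e^{cw_y(t)} .
\end{equation}
By \eqref{eq:Vn}, the radius of convergence of this series is $\exp(-1-\limsup V_n(y+c/N))$.

Suppose that $(s_n)$ is asymptotically real. Then $\nu_n\to\mu$, and the upper semicontinuity of the logarithm gives $\limsup V_n(y+c/N)\le U(y)$. So \eqref{eq:lagrange} converges in $|t|<R(y)$ for every $c$. Taking $c=0,1,\sqrt2$, we see that $F_y$ is holomorphic in this disk, and that $e^{w_y}$ and $e^{\sqrt2w_y}$ are meromorphic there. Hence both $w_y'$ and $\sqrt2w_y'$ have only simple poles with integer residues. It follows that $w_y'$ has no poles, and $w_y$ is holomorphic in the disk.

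Conversely, suppose that $\limsup V_n\le U$ on $(-1,1)$. Let $\omega$ be the arcsine measure on $[-1,1]$. Its potential is $-\log2+\Gamma(s)$, where $\Gamma$ is continuous, vanishes on $[-1,1]$ and is positive elsewhere. The $V_n$ are uniformly bounded above on $[-1,1]$, so Fatou's lemma gives
\[
-\log2+\limsup\int\Gamma\,d\nu_n=\limsup\int V_n\,d\omega\le\int\limsup V_n\,d\omega\le\int U\,d\omega=-\log2 .
\]
Thus $\int\Gamma\,d\nu_n\to0$, and $(s_n)$ is asymptotically real. Moreover, equality holds throughout, so $\limsup V_n=U$ almost everywhere. Applying this last conclusion to the pair $(f',f)$, for which $F_y=tw_y'$, proves the final claim.
\end{proof}

\subsection{Convex laws}
A function holomorphic in a disk about $0$ is \emph{typically real} if it vanishes at $0$, is real on the real axis, and has positive imaginary part in the upper half of the disk. The relation $k(u)=G((u+1/u)/2)$ is a bijection between probability measures on $[-1,1]$ and typically real functions $k=2u+\cdots$ in $\DD$. Indeed, Robertson's theorem \cite{Rob1} states that the typically real functions $u+\cdots$ in $\DD$ are exactly the integrals
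\begin{equation}\label{eq:robertson}
\int_{-1}^1\frac{u}{1-2su+u^2}\,d\sigma(s)
\end{equation}
with $\sigma$ a probability measure. The upper side of the segment, $\xi=\cos\psi+i0$ with $0\le\psi\le\pi$, corresponds to $u=e^{-i\psi}$. A domain is \emph{vertically convex} if, together with each point, it contains the segment joining that point to its complex conjugate. The next observation goes back to Fej\'er and Robertson (see \cite{Rob2}).

\begin{lem}\label{lem:fejer}
If $h(t)$ and $th'(t)$ are typically real in a disk, then $h$ is univalent there, and its image is vertically convex.
\end{lem}

\begin{proof}
On an upper semicircle $t=\rho e^{i\theta}$ we have $\Im h>0$ and $\partial_\theta\Re h=-\Im(th')<0$. So $h$ maps each circle $|t|=\rho$ injectively onto the boundary of a vertically convex domain. By the argument principle it maps $|t|<\rho$ conformally onto that domain. Now let $\rho$ increase.
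\end{proof}

\begin{lem}\label{lem:approx}
Let $\mu$ be a probability measure on $[-1,1]$ for which $uk'(u)$ is typically real. For $0<r<1$, let $\mu_r$ be the measure corresponding to $k_r(u)=k(ru)/r$. Then $U_r$ is convex on $[-1,1]$, the function $\cU$ is continuous on the closed upper half-plane, and $\cU_r\to\cU$ uniformly there as $r\to1$.
\end{lem}

\begin{proof}
The function $k_r$ is holomorphic on $\overline\DD$, and $U_r'(\cos\psi)=\Re k_r(e^{i\psi})$ decreases in $\psi\in(0,\pi)$. So $U_r$ is convex. Writing $k=\sum_{j\ge1} c_ju^j$ and $c_0=0$, we integrate $d\cU=k\,d\xi$ to find
\[
\cU=-\log(2u)+\sum_{j\ge1}\frac{c_{j-1}-c_{j+1}}{2j}\,u^j .
\]
By \eqref{eq:robertson}, applied to $uk'/2$, the coefficient $c_j$ is an average of the numbers $2\sin(j\theta)/(j\sin\theta)$. Since $\sin(j+1)\theta-\sin(j-1)\theta=2\cos j\theta\sin\theta$, this gives $|c_{j+1}-c_{j-1}|\le8/(j+1)$. The same bound holds for every $k_r$. The series is therefore dominated on $\overline\DD$, uniformly in $r$, and the remaining claims follow.
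\end{proof}

\begin{prop}\label{prop:convex}
For a probability measure $\mu$ on $[-1,1]$, the following are equivalent:
\begin{itemize}
\item[(i)] $U$ is finite and convex on $(-1,1)$;
\item[(ii)] $uk'(u)$ is typically real in $\DD$;
\item[(iii)] $k$ is univalent, and $\Omega=k(\DD)$ is vertically convex.
\end{itemize}
If they hold, then $\mu$ has no atoms and its support is $[-1,1]$.
\end{prop}

\begin{proof}
Lemmas \ref{lem:approx} and \ref{lem:fejer} show that (ii) implies (i) and (iii).

Assume (i). Then $U$ is bounded below on $(-1,1)$, so $\mu$ has no atoms. The support is $[-1,1]$, because $U$ is strictly concave off the support. Fix $\zeta$ with $\Im\zeta>0$ and $0<c<1$, and let
\[
\chi(s)=\sqrt{c^2-s^2}\,\Im\frac{1}{s-\zeta}\ge0\quad(|s|\le c),\qquad\chi(s)=0\quad(|s|>c).
\]
By partial fractions, the derivative of $\log|\cdot|*\chi$ is
\[
\mathcal H(x)=\mathrm{p.v.}\!\int\frac{\chi(s)}{x-s}\,ds=\pi\Im\frac{h(x)-h(\zeta)}{x-\zeta},
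\]
where $h(x)=x$ on $[-c,c]$, and $h(x)=x-\sqrt{x^2-c^2}$ elsewhere, with $\sqrt{x^2-c^2}\sim x$ at $\infty$. Thus $\mathcal H$ is locally absolutely continuous, and
\[
\mathcal H'(x)=-\pi\Im\frac{\sqrt{\zeta^2-c^2}}{(x-\zeta)^2}\quad(|x|<c),\qquad\mathcal H'(x)=-\int\frac{\chi(s)\,ds}{(x-s)^2}<0\quad(|x|>c).
\]
If $\eta\ge0$ is a smooth mollifier with small support, then convexity gives
\[
0\le\int U\cdot(\chi*\eta)''\,dx=\int\mathcal H'*\eta\,d\mu\le\int\big(\mathcal H'\,1_{(-c,c)}\big)*\eta\,d\mu .
\]
We shrink the support of $\eta$ and then let $c\to1$. Bounded convergence yields $\Im(\sqrt{\zeta^2-1}\,G'(\zeta))\ge0$. Since $\sqrt{\zeta^2-1}\,G'(\zeta)=-uk'(u)$, and $\Im\zeta>0$ corresponds to $\Im u<0$, we obtain (ii).

Assume (iii), and let $\Gamma=-\log|k^{-1}|$ be the Green function of $\Omega$ with pole at $0$. We use Alexandrov's reflection argument. For $v>0$, the reflection $w\mapsto w^*$ in the line $\Im w=v$ maps $\Omega\cap\{\Im w>v\}$ into $\Omega$. On this set $\Gamma(w^*)-\Gamma(w)$ is superharmonic, with nonnegative lower limits at the boundary, so it is nonnegative. Hence the vertical derivative of $\Gamma$ is at most $0$ in the upper half of $\Omega$. This derivative equals $\Im(1/(uk'(u)))$, and (ii) follows.
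\end{proof}

\begin{rem}
By (ii) and \eqref{eq:robertson}, the convex laws with support $[-1,1]$ are exactly the mixtures of the laws with $k'(u)=2/(1-2su+u^2)$, $-1\le s\le1$. For these $k$, the function $e^{xk(u)}$ generates Meixner--Pollaczek polynomials if $|s|<1$, and Laguerre polynomials if $s=\pm1$. The convex laws thus form an infinite-dimensional convex set whose extreme points come from Meixner's list.
\end{rem}

\subsection{Examples of convex laws}
The following test does not require us to compute $\mu$.

\begin{lem}\label{lem:test}
Suppose that $X$ is meromorphic in a vertically convex domain $\Omega\ne\CC$ containing $0$, with no pole other than $0$. If all limit values of $X$ at the boundary of $\Omega$, including $\infty$, lie in a compact real interval $J$, then $f$ has a convex law.
\end{lem}

\begin{proof}
Over the complement of $J$ in the sphere the map $X$ is proper, and it has degree one because it has one simple pole. Since $X$ is open and $J$ is nowhere dense, $X$ is injective on $\Omega$. The domain $\Omega$ is conformally a disk, so $X(\Omega)$ is the complement of an interval $[a,b]$ with $a<b$. By symmetry and injectivity, the inverse $G$ maps the upper half-plane into the lower one. It is therefore the Cauchy transform of a probability measure on $[a,b]$, and this measure satisfies Proposition \ref{prop:convex}(iii).
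\end{proof}

\begin{ex}\label{ex:Q}
Let $Q(z)=(1-a_1z)(1-a_2z)$, with $a_1,a_2>0$ scaled so that $a_1+a_2=1$. Then $Q(iz)/Q(-iz)=e^{-2if(z)}$, where $f(z)=\arctan a_1z+\arctan a_2z$. Differentiating the relation $\cot w=1/\fb-a_1a_2\fb$ gives
\[
X(w)=\frac{1}{\sin w\,\sqrt{1-\tau\sin^2w}},\qquad\tau=(a_1-a_2)^2\in[0,1).
\]
Let $\Omega=\{|\Re w|<\pi/2,\ 2\tau\Re\sin^2w<1\}$. This domain is vertically convex, since $2\Re\sin^2w=1-\cos(2\Re w)\cosh(2\Im w)$. At a finite boundary point, $q=\sin^2w$ either has $2\tau\Re q=1$, or is real with $q\ge1$ and $2\tau q\le1$. In both cases $X^{-2}=q(1-\tau q)$ is real and at least $1/4$. Also, $X\to0$ at $\infty$. By Lemma \ref{lem:test}, $f$ has a convex law.
\end{ex}

\begin{prop}\label{prop:open}
If $\cR$ is holomorphic on $|w|\le\rho$, and satisfies $\Re\cR'>\rho^{-2}$ and $|\cR'''|<6\rho^{-4}$ there, then $f$ has a convex law.
\end{prop}

\begin{proof}
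With $v=\Im w$ we have $\Im X(w)=v\,h(w)$, where $h$ is the real function
\[
h(w)=\frac12\int_{-1}^1\cR'(\Re w+i\tau v)\,d\tau-\frac1{|w|^2}.
\]
It is negative near $0$ and positive on $|w|=\rho$. An integration by parts gives, for $v>0$,
\[
\partial_vh=-\frac v4\int_{-1}^1(1-\tau^2)\,\cR'''(\Re w+i\tau v)\,d\tau+\frac{2v}{|w|^4}>0 .
\]
Hence the component $\Omega$ of $\{h<0\}$ containing $0$ is vertically convex, and $X$ is real on its boundary. Lemma \ref{lem:test} applies.
\end{proof}

\section{Part II - The zeros of the Sheffer sequence}

By Proposition \ref{prop:law}, a Sheffer sequence with real zeros has a law, and we have seen that a point mass leads back to the Appell case. The main result of the paper concerns all other laws.

\begin{thm}\label{thm:main}
Let $f$ have a law $\mu$ which is not a point mass, and let $(s_n)$ denote the Sheffer sequence for $(g,f)$, with amplitude $\alpha$. The following are equivalent.
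\begin{itemize}
\item[(a)] The law $\mu$ is convex.
\item[(b)] There is an $\varepsilon>0$ such that, whenever $\|\alpha\|\le\varepsilon|\alpha(0)|$, every $s_n$ has only real zeros.
\item[(c)] Whenever $\|\alpha\|<\infty$ and $\alpha$ has no zeros in $\overline\DD$, the polynomial $s_n$ has only real zeros for all large $n$.
\item[(d)] Whenever $\alpha$ is holomorphic in $\DD$, the sequence $(s_n)$ is asymptotically real.
\end{itemize}
If they hold, then $\varepsilon$ may be taken to be an absolute constant. Moreover, for every $n\ge1$ the polynomial $P_n(x)=p_{n+1}(x)/x$ has exactly one zero in each of the intervals $(Ny_{j+1},Ny_j)$, $1\le j\le n$, where
\[
\mu((y_j,b])=\frac{j-1/2}{N}\qquad(1\le j\le N).
\]
If $\mu$ is nowhere analytic, then {\rm(a)--(d)} are also equivalent to each of the following.
\begin{itemize}
\item[(e)] Every $p_n$ has only real zeros.
\item[(f)] For at least one $g$, the sequence $(s_n)$ is asymptotically real.
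\end{itemize}
\end{thm}

\begin{thm}\label{thm:g}
Let $f$ have a convex law.
\begin{itemize}
\item[(i)] The sequence $(s_n)$ is asymptotically real if and only if $\alpha$ is holomorphic in $\DD$.
\item[(ii)] Suppose that $\|\alpha\|<\infty$, and that $\alpha$ has zeros $u_1,\dots,u_m$ in $\DD$ and none on the unit circle. Then for large $n$, the polynomial $s_n$ has $n-m$ simple zeros in $(Na,Nb)$. Its other zeros, divided by $N$, converge to $\xi(u_1),\dots,\xi(u_m)$.
\end{itemize}
\end{thm}

Before turning to the proofs we record some consequences. The hypothesis of Proposition \ref{prop:open} holds for $\phi(w)=e^{-w^2/2}$ with $\rho=2$, and it survives any small real perturbation of $\phi$ on a larger disk. All the resulting sequences of binomial type have real zeros, whatever zeros or singularities $\phi$ has farther out. In particular we obtain the following.

\begin{cor}\label{cor:powers}
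Let $\phi$ be any real power series which converges near $0$, with $\phi(0)=1$ and $(\log\phi)''(0)<0$. There is a $T_0$ such that $\phi(D)^tx^n$ has only real, simple zeros for all $n$ and all real $t\ge T_0(n+1)$.
\end{cor}

\begin{proof}
Replacing $\phi$ by $\phi^T$ multiplies $\cR$ by $T$. For large $T$, Proposition \ref{prop:open} applies with $\rho=2(T\cR'(0))^{-1/2}$, and the corresponding polynomials are $P_n=\phi(D)^{TN}x^n$.
\end{proof}

Linear growth of $t$ is needed in general: $(1-D)^tx^n$ is a multiple of the Laguerre polynomial $L_n^{(t-n)}$, which has non-real zeros for non-integer $t\in(0,n-2)$ by \cite[Theorem 6.73]{Szego}. For $\phi(w)=w/(e^w-1)$, Dong and Zhao \cite[Theorem 3.1]{DZ} proved that $t\ge n$ suffices.

\begin{cor}\label{cor:cubic}
Let $c\in\RR$. The polynomials $\exp\big((n+1)(cD^3-D^2/2)\big)x^n$ have only real zeros for every $n$ if and only if $|c|\le1/(9\sqrt3)$.
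\end{cor}

\begin{proof}
Here $\cR(w)=w-3cw^2$, and by symmetry we may take $c\ge0$. If $c<1/(9\sqrt3)$, then Proposition \ref{prop:open} applies with $\rho=\sqrt3$. The endpoint follows by continuity. If $c>1/(9\sqrt3)$, then $X'<0$ on $(0,\infty)$, and $X$ maps this ray onto $\RR$. So $G$ continues analytically, with real values, along the whole real axis. A Cauchy transform cannot be so continued through the right endpoint of its support. Thus $f$ has no law, and Proposition \ref{prop:law} applies.
\end{proof}

By Example \ref{ex:Q}, if $Q$ is a quadratic with positive zeros, then the polynomials generated by $(Q(z)/Q(-z))^x$ have purely imaginary zeros in every degree. The sequence of \cite{CFKT} corresponds, after the same rotation, to $g=z/\sin f(z)$. Here $A=\fb^{\,2}X/\sin w$ is holomorphic in $\Omega$ but tends to $0$ at $\infty$, so part (i) of Theorem \ref{thm:g} applies and part (ii) does not.

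\begin{rem}\label{rem:touchard}
The extra hypothesis in (e) and (f) cannot be dropped. The polynomials $p_n$ for $f(z)=e^z-1$ have only real zeros \cite{Harper}. For them $G(1/(ze^z))=e^z-1$ when $z>0$, so that $b=0$ and $G(\xi)\sim1/(\xi\log(1/\xi))$ as $\xi\downarrow0$. For a convex law, however, \eqref{eq:robertson} gives $k'(u)=O((1-|u|)^{-2})$, and hence $G(\xi)=O((\xi-b)^{-1/2})$.
\end{rem}

\subsection{Deforming the path of integration}\label{sec:deform}
From now on $[a,b]=[-1,1]$. In this section and in Lemmas \ref{lem:positive} and \ref{lem:error}, we assume that $\mu$ is convex, that $k$ is holomorphic on $\overline\DD$, and that $\|\alpha\|<\infty$. The measures $\mu_r$ of Lemma \ref{lem:approx} satisfy these conditions.

For $\xi=\cos\psi\in[-1,1]$, the symbols $G$, $\cU$ and $S$ denote boundary values from the upper half-plane, and we set $B(\xi)=\alpha(e^{-i\psi})$. Fix $y\in(-1,1)$, and put
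\[
d=1-|y|,\qquad\Theta(y)=N\pi\mu((y,1]),\qquad E(\xi)=e^{N(S(\xi)-S(y))}.
\]
Then $NS(y)=NU(y)+i\Theta(y)$. Since $\Re G=U'$ on $(-1,1)$, convexity says precisely that
\begin{equation}\label{eq:Ebound}
|E(\xi)|=\exp N\big(U(\xi)+(y-\xi)U'(\xi)-U(y)\big)\le1 .
\end{equation}

We substitute $w=k(u)$ in \eqref{eq:residue}. By \eqref{eq:S}, $s_n(Ny)/n!$ is the residue at $u=0$ of $\alpha\,e^{N+NS}k'(u)$. This function is holomorphic in $0<|u|<1$ and continuous up to the unit circle, so we may integrate over that circle. The two semicircles are related by conjugation, and therefore
\[
\frac{s_n(Ny)}{n!}=\frac{e^N}{\pi}\Im\int_{-1}^1B(\xi)\,e^{NS(\xi)}G'(\xi)\,d\xi .
\]
Now $S'=(y-\xi)G'$, so that $NG'E=E'/(y-\xi)$. We conclude that
\begin{equation}\label{eq:integral}
\frac{s_n(Ny)}{n!}=\frac{e^{N+NU(y)}}{\pi N}\Im\big(e^{i\Theta(y)}K_B\big),\qquad K_B=\int_{-1}^1B(\xi)\,\frac{(1-E)'(\xi)}{\xi-y}\,d\xi .
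\end{equation}

\subsection{Estimating $K_B$ - an exact inequality}\label{sec:estimate}
Write $K_1$ for the integral with $B=1$, and set $\kappa=\Re K_1$. The following lemma is the heart of the proof.

\begin{lem}\label{lem:positive}
For every $N\ge1$,
\[
\kappa\ge\frac{1-|\cos\Theta(y)|}{d}+\int_{-1}^1\frac{1-\Re E(\xi)}{(\xi-y)^2}\,d\xi ,
\]
and both terms on the right are nonnegative.
\end{lem}

\begin{proof}
The function $1-E$ has a double zero at $\xi=y$, so we may integrate by parts:
\[
K_1=\frac{1-E(1)}{1-y}+\frac{1-E(-1)}{1+y}+\int_{-1}^1\frac{1-E(\xi)}{(\xi-y)^2}\,d\xi .
\]
By \eqref{eq:Ebound}, $\Re(1-E)\ge0$ everywhere. The numbers $e^{NS(\pm1)}$ are real, so $E(\pm1)$ is a real multiple of $e^{-i\Theta(y)}$. Thus $|\Re E(\pm1)|\le|\cos\Theta(y)|$.
\end{proof}

In the rest of the paper $C$ denotes absolute constants. Since $\int_{-1}^1|B'|^2\sqrt{1-\xi^2}\,d\xi=\pi\|\alpha\|^2$, the Cauchy--Schwarz inequality in the variable $\psi$ gives
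\begin{equation}\label{eq:holder}
|B(\xi)-B(y)|\le C\|\alpha\|\,|\xi-y|^{1/4}.
\end{equation}

\begin{lem}\label{lem:error}
We have $|K_B-B(y)K_1|\le C\|\alpha\|\big(d^{-1/4}\kappa^{1/2}+d^{-3/4}\big)$.
\end{lem}

\begin{proof}
Let $\widetilde B(\xi)=(B(\xi)-B(y))/(\xi-y)$. An integration by parts gives
\[
K_B-B(y)K_1=\Big[\widetilde B\,(1-E)\Big]_{-1}^{1}-\int_{-1}^1\frac{1-E}{\xi-y}\,\big(B'-\widetilde B\big)\,d\xi .
\]
The boundary terms are at most $C\|\alpha\|d^{-3/4}$ by \eqref{eq:holder}.

On the interval $I=\{|\xi-y|\le d/2\}$, Hardy's inequality gives
\[
\|\widetilde B\|_{L^2(I)}\le2\|B'\|_{L^2(I)}\le C\|\alpha\|d^{-1/4}.
\]
Since $|E|\le1$, we have $|1-E|^2\le2(1-\Re E)$. By Lemma \ref{lem:positive}, the $L^2$ norm of $(1-E)/(\xi-y)$ is therefore at most $\sqrt{2\kappa}$. So $I$ contributes at most $C\|\alpha\|d^{-1/4}\kappa^{1/2}$.

Outside $I$ we use $|1-E|\le2$. The term with $\widetilde B$ contributes at most $C\|\alpha\|\int|\xi-y|^{-7/4}d\xi\le C\|\alpha\|d^{-3/4}$. The term with $B'$ contributes at most
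\[
C\|\alpha\|\Big(\int_{[-1,1]\setminus I}\frac{d\xi}{(\xi-y)^2\sqrt{1-\xi^2}}\Big)^{1/2}\le C\|\alpha\|d^{-3/4}.\qedhere
\]
\end{proof}

For a general convex law, we define $E(\xi)$ for almost every $\xi$ by means of the radial limits of the univalent function $k$. Then $G_r\to G$ almost everywhere on $[-1,1]$. By Lemma \ref{lem:approx} and convexity, $U_r'\to U'$ almost everywhere, so \eqref{eq:Ebound} still holds almost everywhere. The next lemma is needed only for amplitudes which are not close to a constant.

\begin{lem}\label{lem:large}
Let $\mu$ be any convex law, and let $d_0>0$. Then, uniformly for $|y|\le1-d_0$,
\[
\kappa^*(y):=\int_{-1}^1\frac{1-\Re E(\xi)}{(\xi-y)^2}\,d\xi\longrightarrow\infty\qquad(N\to\infty).
\]
\end{lem}

\begin{proof}
Fix $0<\eta<d_0/4$ and put $I_l=(l\eta,(l+1)\eta)$. Given $y$, choose $l$ with $(l-2)\eta<y\le(l-1)\eta$. Only finitely many $l$ occur, and $I_l\cup I_{l+1}\subset(y+\eta,y+4\eta)$. We claim that $\int_JE\,d\xi\to0$, uniformly in these $y$, for $J=I_l$ or for $J=I_{l+1}$.

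If $U$ is not affine on $I_l$, then the measure $U''$ gives $I_l$ positive mass. By \eqref{eq:Ebound}, $|E|\le e^{-N\eta U''(I_l)}$ on $I_{l+1}$, and the claim holds. If $U$ is affine on $I_l$, then $G$ continues analytically across $I_l$ by reflection. On any compact subinterval free of zeros of $G'$, we write $E=E'/(N(y-\xi)G')$ and integrate by parts to get the bound $O(1/N)$. Finitely many such subintervals cover all of $I_l$ except a set of arbitrarily small measure, and $|E|\le1$. This proves the claim.

It follows that $\kappa^*(y)\ge(\eta-o(1))/(4\eta)^2$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The zeros of the polynomials $s_n$}\label{sec:zeros}
Let $\mu$ be any convex law. Suppose that $\|\alpha\|<\infty$, and that $\alpha$ has $m$ zeros in $\DD$ and none on the unit circle. Changing the sign of $g$ if necessary, we assume that $\alpha(1)>0$. Let $\vartheta$ be the continuous argument of $B$ on $[-1,1]$ with $\vartheta(1)=0$. By the argument principle and symmetry, $\vartheta(-1)=-m\pi$.

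\begin{prop}\label{prop:signs}
For all large $n$ there are points $1>y_1>\dots>y_{N-m}>-1$ such that
\begin{equation}\label{eq:points}
\Theta(y_j)+\vartheta(y_j)=(j-\tfrac12)\pi\qquad\text{and}\qquad(-1)^{j-1}s_n(Ny_j)>0 .
\end{equation}
There is an absolute $\varepsilon>0$ such that, if $\|\alpha\|\le\varepsilon|\alpha(0)|$, then $m=0$ and the conclusion holds for every $n$.
\end{prop}

\begin{proof}
Let $s_{n,r}$ be the Sheffer polynomial with law $\mu_r$ and amplitude $\alpha$. Then $s_{n,r}\to s_n$ coefficientwise as $r\to1$. The function $\Theta_r+\vartheta$ equals $0$ at $1$, and $(N-m)\pi$ at $-1$. For $1\le j\le N-m$, let $y_{j,r}$ be the largest point where it equals $(j-\frac12)\pi$. These points decrease with $j$. Let $r\to1$ along a sequence for which each $y_{j,r}$ has a limit $y_j$. By Lemma \ref{lem:approx}, the $y_j$ satisfy the first relation in \eqref{eq:points}. Hence they are strictly decreasing and lie in $(-1,1)$.

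Put $\gamma=\|\alpha\|/\min|B|$. For the law $\mu_r$ and the point $y=y_{j,r}$, Lemma \ref{lem:error} gives
\[
(-1)^{j-1}\Im\big(e^{i\Theta_r(y)}K_B\big)=|B(y)|\Re\frac{K_B}{B(y)}\ge|B(y)|\Big(\kappa-C\gamma\big(d^{-1/4}\kappa^{1/2}+d^{-3/4}\big)\Big).
\]
We show that for $r$ near $1$,
\begin{equation}\label{eq:goal}
\kappa\ge\frac12\qquad\text{and}\qquad C\gamma\big(d^{-1/4}\kappa^{1/2}+d^{-3/4}\big)\le\frac\kappa2 .
\end{equation}
The second relation in \eqref{eq:points} then follows from \eqref{eq:integral} on letting $r\to1$, because $U_r\to U$ uniformly.

Let $c_0$ be a small absolute constant, and suppose first that $\gamma(1-|y_j|)^{1/4}<c_0$. The numbers $B(\pm1)$ are real, so \eqref{eq:holder} gives
\[
|\cos\Theta_r(y)|=|\sin\vartheta(y)|\le C\gamma d^{1/4}\le\tfrac12 .
\]
By Lemma \ref{lem:positive}, $\kappa\ge1/(2d)$. Hence $d^{-1/4}\kappa^{1/2}+d^{-3/4}\le4d^{1/4}\kappa$, and \eqref{eq:goal} holds, whatever the value of $n$.

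Otherwise $|y_j|\le1-d_0$, with $d_0=(c_0/\gamma)^4$. By Lemma \ref{lem:positive} and Fatou's lemma, $\liminf_{r\to1}\kappa\ge\kappa^*(y_j)$. Lemma \ref{lem:large} now gives \eqref{eq:goal} for all $n$ beyond a bound that depends only on $\mu$ and $\gamma$.

Finally, $|\alpha-\alpha(0)|\le2\|\alpha\|$ on $\overline\DD$. So if $\|\alpha\|\le\varepsilon|\alpha(0)|$ with $\varepsilon$ small, then $m=0$ and $\gamma<c_0$, and only the first case occurs.
\end{proof}

Proposition \ref{prop:signs} produces $N-m-1=n-m$ sign changes of $s_n$. This proves that (a) implies (b) and (c) in Theorem \ref{thm:main}. For $\alpha=1$ we have $\vartheta=0$, and we obtain the statement about the zeros of $P_n$, and with it (e).

\begin{proof}[Proof of Theorem \ref{thm:g}(ii)]
Choose one zero of $s_n(Ny)$ in each interval $(y_{j+1},y_j)$. Since $\vartheta$ is bounded, the number of chosen zeros to the right of any point $y$ is $N\mu((y,1])+O(1)$. The same is true of the zeros of $P_n(Ny)$. The other $m$ zeros of $s_n(Ny)$ are bounded, by Lemma \ref{lem:saddle}. Integrating $\log|\xi-y|$ by parts against the difference of the two counting functions, we see that the ratios $s_n(N\xi)/P_n(N\xi)$ are locally uniformly bounded on $\CC\setminus[-1,1]$. By Lemma \ref{lem:saddle} they converge to $A(G(\xi))$ for large $\xi$. By Vitali's theorem they converge locally uniformly on $\CC\setminus[-1,1]$ to the function $\xi(u)\mapsto\alpha(u)$. Hurwitz's theorem gives $m$ zeros converging to $\xi(u_1),\dots,\xi(u_m)$. Together with the $n-m$ chosen zeros, these exhaust the degree.
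\end{proof}

\subsection{Continuing the Lagrange inverse - the converse statements}\label{sec:converse}
We now return to the functions $w_y$ of Proposition \ref{prop:criterion}. Put
\[
L_y(w)=\log|\fb(w)|-y\Re w .
\]
Call a vertically convex domain $W\ni0$ \emph{admissible} if $\fb$ is holomorphic in $W$ and vanishes only at $0$, if $\Im X<0$ in the upper half of $W$, and if $|X|>1$ on $W\cap\RR$. For a convex law, $\Omega=k(\DD)$ is admissible, because $X$ is the inverse of $G$ there.

\begin{lem}\label{lem:level}
Let $W$ be admissible and $y\in(-1,1)$. Then $L_y$ increases strictly with $|\Im w|$ on vertical lines. If $w_y$ maps the disk $|t|<e^c$ holomorphically into $W$, then the image is $\{w\in W:L_y(w)<c\}$.
\end{lem}

\begin{proof}
The vertical derivative of $L_y$ is $-\Im X$. Its derivative along the real axis is $X-y$, which has the sign of $w$. So from any point we can move vertically to the real axis, and then along it to $0$, while decreasing $L_y$. Hence $\{L_y<c\}$ is connected. The identity $\fb(w_y(t))e^{-yw_y(t)}=t$ persists on the disk. It shows that the image of $w_y$, which is open, is a relatively closed subset of $\{L_y<c\}$.
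\end{proof}

\begin{lem}\label{lem:cover}
Let $\mu$ be convex. For each $y\in(-1,1)$, the function $w_y$ maps $|t|<R(y)$ conformally onto a vertically convex domain $W_y\subset\Omega$. The union of these domains is $\Omega$.
\end{lem}

\begin{proof}
Consider first the law $\mu_r$. By \eqref{eq:S} and \eqref{eq:Ebound}, the function $u\mapsto e^{-1-S}$ has modulus at least $R_r(y)$ on the unit circle. It has one simple zero in $\DD$. By Rouch\'e's theorem it has a holomorphic inverse from $|t|<R_r(y)$ into $\DD$, fixing $0$. Letting $r\to1$ and using Montel's theorem, we find that $w_y$ is the composition of $k$ with a map from $|t|<R(y)$ into $\DD$. It is injective, since $\fb(w)e^{-yw}$ is a left inverse. By Lemma \ref{lem:level},
\[
W_y=\{w\in\Omega:L_y(w)<\log R(y)\},
\]
and this set is vertically convex.

For the law $\mu_r$, the vertical line through a point $w\in k_r(\DD)$ meets the boundary at the points $G_r(y\pm i0)$, for some $y\in(-1,1)$. There $L_y=\log R_r(y)$ by \eqref{eq:S}, and hence $L_y(w)\le\log R_r(y)$. Letting $r\to1$, we find for each $w\in\Omega$ some $y\in[-1,1]$ with $L_y(w)\le\log R(y)$. If we apply this to a point of $\Omega$ on the same vertical line and slightly farther from the real axis, we get a strict inequality at $w$. By the continuity of $U$ we may then take $y\in(-1,1)$, so that $w\in W_y$.
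\end{proof}

Any two vertically convex domains containing $0$ have a connected intersection. Hence analytic continuations of a germ at $0$ to such domains combine into a single function on their union.

\begin{proof}[Proof of Theorem \ref{thm:g}(i)]
The amplitude $\alpha$ is holomorphic in $\DD$ exactly when $A$ is holomorphic in $\Omega$. Since $w_y$ is conformal, $F_y$ is holomorphic in $|t|<R(y)$ exactly when $A$ is holomorphic in $W_y$. The result follows from Proposition \ref{prop:criterion} and Lemma \ref{lem:cover}.
\end{proof}

It remains to deduce convexity from the reality of the zeros.

\begin{prop}\label{prop:converse}
Let $(s_n)$ be asymptotically real, with a law $\mu$ which is not a point mass. Suppose either that $\mu$ is nowhere analytic, or that $\alpha$ is holomorphic in $\DD$ and has the unit circle as its natural boundary. Then $\mu$ is convex.
\end{prop}

\begin{proof}
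Fix $y\in(-1,1)$. By Proposition \ref{prop:criterion}, the functions $w_y$, $F_y$ and $\Psi(t)=tw_y'(t)$ are holomorphic in $|t|<R(y)$. We first show that $\Psi$ is typically real there.

Set $\zeta(t)=y+1/\Psi(t)$. Differentiating $t=\fb(w)e^{-yw}$ shows that $\zeta(t)=X(w_y(t))$ near $0$. Let $\Delta^+$ be the upper half of the disk, and let $\Delta$ be the component of $\{t\in\Delta^+:\Im\Psi>0\}$ which contains all small $t\in\Delta^+$. On $\Delta$ we have $\Im\zeta<0$, and by analytic continuation
\begin{equation}\label{eq:cont}
w_y(t)=G(\zeta(t)),\qquad t=e^{-1-S(\zeta(t))}.
\end{equation}
If $\alpha$ is holomorphic in $\DD$, then also $F_y(t)/\Psi(t)=\alpha(u)$ on $\Delta$, where $u\in\DD$ is defined by $\xi(u)=\zeta(t)$.

Suppose that $\Delta\ne\Delta^+$. The set $\partial\Delta\cap\Delta^+$ is then nonempty, and $\Psi$ is real on it. It has no isolated points, by the minimum principle for $\Im\Psi$, so it is uncountable. Choose a point $t_1$ in it with $\Psi(t_1)\Psi'(t_1)\ne0$ and $\zeta(t_1)\ne\pm1$. Near $t_1$ the function $\zeta$ is a local coordinate, and $\Delta$ contains the half-neighborhood $\Im\zeta<0$. If $|\zeta(t_1)|>1$, then the second relation in \eqref{eq:cont} makes $t_1$ real, which is false. So $\zeta(t_1)\in(-1,1)$. The first relation now continues $G$ analytically across an interval about $\zeta(t_1)$, and $\mu$ has a real-analytic density there. If $\alpha$ is holomorphic in $\DD$, then $F_y/\Psi$ likewise continues $\alpha$ across an arc of the unit circle. Under either hypothesis we have a contradiction. Hence $\Delta=\Delta^+$.

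Thus $\Psi$ is typically real, and by \eqref{eq:cont} so is $w_y$. By Lemma \ref{lem:fejer}, $w_y$ maps $|t|<R(y)$ conformally onto a vertically convex domain $W_y$. The formula $\fb(w_y(t))=te^{yw_y(t)}$ continues $\fb$ to $W_y$, and hence to
\[
W=\bigcup_{-1<y<1}W_y .
\]
We claim that $W$ is admissible. Clearly $\fb$ vanishes only at $0$. In the upper half of $W$ we have $\Im X<0$ and $G(X(w))=w$. It follows that $X'\neq0$ at the nonzero real points of $W$. If $X=\pm1$ at such a point, then $G$ would be analytic and real near $\pm1$. This is impossible, since $\pm1$ belong to the support of $\mu$. As $X$ has a pole at $0$, we conclude that $|X|>1$ on $W\cap\RR$.

Now define
\[
\Lambda(y)=\sup_{M}\ \inf_{w\in W\setminus M}L_y(w),
\]
where $M$ runs over the compact subsets of $W$ containing $0$. Each $L_y(w)$ is affine in $y$, so $\Lambda$ is an increasing limit of concave functions, and is concave. If $c<\log R(y)$, then Lemma \ref{lem:level} shows that $\{L_y<c\}$ is relatively compact in $W$. Hence $\Lambda(y)\ge\log R(y)$ for every $y$. On the other hand, if $c<\Lambda(y)$, then $\fb(w)e^{-yw}$ is a proper map from $\{L_y<c\}$ onto $|t|<e^c$ with one simple zero. It is therefore conformal, and $w_y$ is holomorphic in $|t|<e^c$. By the last claim of Proposition \ref{prop:criterion}, $\Lambda(y)\le\log R(y)$ for almost every $y$.

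So $\Lambda$ is finite almost everywhere, and hence everywhere on $(-1,1)$ by concavity, and $U=-1-\Lambda$ almost everywhere. Finally, $U(y)$ is the limit of the averages of $U$ over $[y-\delta,y+\delta]$ as $\delta\to0$. This follows from upper semicontinuity if $U(y)=-\infty$. Otherwise it follows from dominated convergence, because the average of $\log|\cdot-s|$ is at least $\log|y-s|-C$. Therefore $U$ equals the convex function $-1-\Lambda$ at every point of $(-1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Section \ref{sec:zeros} we showed that (a) implies (b), (c), (e) and the statement about the zeros of $P_n$. It implies (d) by Theorem \ref{thm:g}(i). For the converse, consider the amplitude
\[
\alpha(u)=1+\delta\sum_{j\ge1}4^{-j}u^{2^j},
\]
with $\delta>0$ small. It has no zeros in $\overline\DD$, it satisfies $\|\alpha\|\le\delta$, and by Hadamard's gap theorem the unit circle is its natural boundary. By Proposition \ref{prop:law}, each of (b), (c) and (d) implies that the corresponding sequence is asymptotically real. Proposition \ref{prop:converse} then gives (a). Lastly, (e) implies (f) by Proposition \ref{prop:law}, and if $\mu$ is nowhere analytic, then (f) implies (a) by Proposition \ref{prop:converse}.
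\end{proof}

\end{document}
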